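\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pt}{\partial}

\begin{document}

\title[Large deviations for mass-action networks]{Large deviation principle and thermodynamic limit for chemical reactions without conservation or boundary assumptions}
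\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass-action intensities vanish on the boundary of the orthant and grow polynomially at the far field. We determine how each feature affects large deviations in the large volume limit. The boundary requires no assumption. For every network and every convergent initial state, the sample path lower bound holds on all open sets and the upper bound holds on all bounded closed sets. The rate function is the usual action, restricted to a union of faces determined by the initial molecule counts. The large deviation principle with a good rate function holds if and only if this function has bounded sublevel sets. We verify this for all weakly reversible networks, and more generally all endotactic ones, with arbitrary rate constants. For these networks, Varadhan's nonlinear semigroup converges in the open orthant to the unique state-constrained viscosity solution of the Hamilton--Jacobi equation, and we identify all its limit points on the boundary. Finally, a three-species example shows that without a far field condition even the weak large deviation principle at a single time can fail.
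\end{abstract}

\maketitle

\section{Introduction}

Extinction of a species and switching between steady states are rare events in a large chemical reactor, and their probabilities are the subject of large deviation theory. In this paper we ask for which mass-action networks, and from which initial states, the large deviation principle (LDP) holds on a finite time interval.

Consider $N$ species and $M$ reactions $\alpha_j\to\beta_j$, with complexes $\alpha_j,\beta_j\in\bN^N$, reaction vectors $\nu_j=\beta_j-\alpha_j$ and rate constants $k_j>0$. A reversible reaction is counted as two reactions. In a container of size $1/h$, the concentrations form the random time-changed Poisson process \cite{AK}
\begin{equation}\label{sde}
X^h(t)=x^h+h\sum_{j=1}^M\nu_jY_j\Big(\frac1h\int_0^t\Phi^h_j(X^h(s))\ud s\Big),\qquad
\Phi_j^h(x)=k_j\prod_{i=1}^N\prod_{l=0}^{\alpha_{ji}-1}(x_i-lh),
\end{equation}
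where the $Y_j$ are independent unit rate Poisson processes. The mean-field limit is the reaction rate equation (RRE)
\begin{equation}\label{rre}
\dot x=\sum_j\nu_j\Phi_j(x),\qquad \Phi_j(x)=k_j\prod_ix_i^{\alpha_{ji}}.
\end{equation}
Fluctuations around it are encoded in Varadhan's nonlinear semigroup
\begin{equation}\label{uh}
u_h(x,t)=h\log\bE^x\big(e^{u_0(X^h(t))/h}\big),
\end{equation}
whose formal limit solves the Hamilton--Jacobi equation (HJE)
\begin{equation}\label{hje}
\pt_tu=H(\nabla u,x),\qquad H(p,x)=\sum_j\Phi_j(x)\big(e^{\nu_j\cdot p}-1\big).
\end{equation}

Our starting point is the work of \textsc{Gao} and \textsc{Liu} \cite{GL}, who obtained the convergence of \eqref{uh} and the LDP at a single time, from a positive initial point, under two assumptions. The first is that all reactions conserve a positive mass. The second is that each $\Phi_j$ remains locally Lipschitz when extended by zero outside the orthant, which means that every reaction has every species among its reactants. We remove both assumptions for weakly reversible networks, and we describe what remains true for arbitrary networks.

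First, we treat the boundary for an arbitrary network (Theorem \ref{thm:local}). The rate function is the usual action with one constraint: the species that appear along the path must be simultaneously producible, in unlimited amounts, from the initial molecule counts. The constraint is void at a positive initial point. At a boundary point it can change when a single molecule is added. We deduce that the sample path LDP holds with a good rate function \emph{if and only if} this constrained action has bounded sublevel sets (Theorem \ref{thm:iff}).

Second, we verify this criterion for every weakly reversible network and, more generally, for every endotactic network. This gives our main result, Theorem \ref{thm:main}: \emph{these networks satisfy the sample path LDP for all rate constants and all initial states in the closed orthant}. We also show that reaching concentration $R$ in a given time costs at least $cR\log R$, which is the optimal order (Theorem \ref{thm:barrier}).

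Third, for the same networks we prove that $u_h$ converges in the open orthant to the Lax--Oleinik semigroup, which is the unique bounded continuous state-constrained viscosity solution to \eqref{hje}. We also find all limit points of $u_h$ on the boundary (Theorem \ref{thm:hje}).

It is natural to hope that the single time LDP, at least in its weak form, holds for every network started at a positive point. We disprove this in Theorem \ref{thm:counter}. In our example, the parity of one initial molecule count decides the macroscopic behavior.

We now compare with the closest earlier works. Jump rates that vanish at a boundary were treated by \textsc{Shwartz} and \textsc{Weiss} \cite{SW05}. \textsc{Agazzi}, \textsc{Dembo} and \textsc{Eckmann} \cite{ADE} proved the sample path LDP under a Lyapunov condition and an accessibility condition, and verified these for strongly endotactic networks without siphons; see also \cite{ACKN}. A weakly reversible network, even a reversible one, need have neither of the last two properties. \textsc{Patterson} and \textsc{Renger} \cite{PR} proved an LDP for fluxes with sufficiently random initial data. \textsc{Agazzi}, \textsc{Andreis}, \textsc{Patterson} and \textsc{Renger} \cite{AAPR} allow deterministic initial data at which all rates vanish, and they point out the dependence on the microscopic initial state. Their theorem, which covers kinetics other than mass action, assumes escape conditions at the boundary and is stated for a compact limiting state space. It overlaps with Theorem \ref{thm:local}, notably for mass-conserving networks started at a positive point. What is new in Theorem \ref{thm:local} is that it needs no escape condition and identifies the accessible faces for every network. Within the semigroup approach of \cite{FK}, \textsc{Kraaij} and \textsc{Mah\'e} \cite{KrM} studied comparison principles, and their failure, for population models. \textsc{Gao} and \textsc{Han} \cite{GH} treated one reaction confined to a bounded domain away from the boundary.

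Our far field estimate relies on an affine approximation lemma from the recent proof by \textsc{OpenAI} \cite{O} that weakly reversible RREs have bounded and persistent trajectories. That proof traps the trajectory away from the boundary. A path of finite action can reach the boundary, so we have to turn the construction into a barrier for $H$ on a closed cube. Positive recurrence of weakly reversible networks at fixed volume was recently proved in \cite{CC,PDZL}. We do not use it, and we do not study invariant measures here.

Section \ref{sec2} introduces the rate function. Section \ref{sec3} proves the large deviation bounds for arbitrary networks. Section \ref{sec4} constructs the barriers and proves the main theorem. Section \ref{sec5} treats the HJE, and Section \ref{sec6} contains the counterexample. The appendix proves the affine lemma.

\section{Preliminaries: the action functional and admissible sets of species}\label{sec2}

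In this section we fix notation, recall the action, and describe the microscopic information that survives in the limit.

\subsection{The process and its initial data}
Let $\bN=\{0,1,\dots\}$, $\cO=[0,\infty)^N$, $\Omega_h=h\bN^N$ and $\one=(1,\dots,1)$. We write $|\cdot|$ for the maximum norm and $|\cdot|_1$ for the $\ell^1$ norm, and put $D=\max\{1,\max_j|\alpha_j|_1\}$. On $\Omega_h$ we have $0\le\Phi^h_j\le\Phi_j$, and $\Phi_j-\Phi_j^h=O(h)$ on bounded sets. Moreover, $\Phi^h_j(x)>0$ exactly when $x/h\ge\alpha_j$, so $X^h$ never leaves $\Omega_h$.

Let $\sigma_R=\inf\{t:|X^h(t)|\ge R\}$. The process is defined up to its explosion time $\zeta=\lim_{R\to\infty}\sigma_R$. Let $\cD_T$ be the space of c\`adl\`ag paths $[0,T]\to\cO$, with the uniform norm $\|\cdot\|$ and the $\sigma$-algebra generated by evaluations. For $B\subset\cD_T$, the event $\{X^h\in B\}$ includes the requirement $\zeta>T$, and likewise for events at a single time. In \eqref{uh} we set $u_0(X^h(t))=0$ for $t\ge\zeta$.

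Limits $h\to0$ are taken along any sequence, and all LDPs have speed $1/h$. We consider deterministic initial data $x^h\in\Omega_h$ with
\begin{equation}\label{init}
x^h\to x_0\in\cO,\qquad x^h/h\to m\in(\bN\cup\{\infty\})^N.
\end{equation}
Every bounded sequence has such a subsequence. If $x_0>0$ componentwise, the second condition is automatic, with $m=(\infty,\dots,\infty)$.

\subsection{The action}
For $q,\lambda\ge0$ let $\KL(q|\lambda)=q\log(q/\lambda)-q+\lambda$, with $\KL(0|\lambda)=\lambda$ and $\KL(q|0)=\infty$ for $q>0$. By convex duality (cf.\ \cite[Theorem 5.26]{SW95}),
\begin{equation}\label{L}
L(v,x):=\sup_p\big(p\cdot v-H(p,x)\big)=\inf\Big\{\sum_j\KL(q_j|\Phi_j(x)):\ q\ge0,\ \sum_jq_j\nu_j=v\Big\}.
\end{equation}
Define $A_T(\gamma)=\int_0^TL(\dot\gamma,\gamma)\ud t$ for absolutely continuous $\gamma\in\cD_T$, and $A_T(\gamma)=\infty$ otherwise. When \eqref{L} is finite, it has a unique minimizer, which is therefore a Borel function of $(v,x)$. Hence a path of finite action has a flux $q(t)\ge0$ such that
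\begin{equation}\label{flux}
\dot\gamma=\sum_jq_j\nu_j,\qquad A_T(\gamma)=\sum_j\int_0^T\KL(q_j|\Phi_j(\gamma))\ud t,\qquad q_j\log q_j\in L^1.
\end{equation}
The function $L$ is nonnegative and lower semicontinuous. It is convex and superlinear in $v$, locally uniformly in $x$. By the classical Tonelli--Ioffe theorem, $A_T$ is lower semicontinuous, and bounded subsets of its sublevel sets are relatively compact.

\subsection{Admissible sets and the rate function}
A \emph{word} is a finite sequence of reactions. It is \emph{executable} from $n\in(\bN\cup\{\infty\})^N$ if each reaction in turn finds its reactants; infinite entries stay infinite. Its final state is then \emph{reachable} from $n$. A word executable from $n$ is executable from every larger state. A word executable from $m$ is executable from $x^h/h$ for small $h$.

\begin{defn}
A set $S$ of species is \emph{admissible}, written $S\in\cS(m)$, if for every $K$ some state $n$ reachable from $m$ has $n_i\ge K$ for all $i\in S$. For a path, let $\supp\gamma=\{i:\gamma_i\not\equiv0\}$. The rate function associated with \eqref{init} is
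\begin{equation}\label{rate}
I^m_T(\gamma)=\begin{cases}A_T(\gamma),&\gamma(0)=x_0\text{ and }\supp\gamma\in\cS(m),\\ \infty,&\text{otherwise.}\end{cases}
\end{equation}
\end{defn}

In the theory of Petri nets, admissibility is called simultaneous unboundedness, and $\cS(m)$ can be read off the finite coverability tree of \textsc{Karp} and \textsc{Miller} \cite{KM}. Subsets of admissible sets are admissible. Thus the constraint in \eqref{rate} is closed, and $I_T^m$ inherits the semicontinuity and compactness properties of $A_T$.

The next lemma, in the spirit of \cite{KM}, says that species which can be made abundant one after another can be made abundant together.

\begin{lem}\label{lem:petri}
Let $n^k\in\bN^N$ converge to $m$, and for each $k$ take a word executable from $n^k$. Suppose that, for each $i\in S$, the largest count of species $i$ along the $k$-th word tends to infinity. Then $S\in\cS(m)$.
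\end{lem}

\begin{proof}
For each $i\in S$, select a state along the $k$-th word at which the count of $i$ is largest. List these states chronologically as $n^k_1,\dots,n^k_s$, and put $n^k_0=n^k$. Along a subsequence, $n_r^k\to m_r\in(\bN\cup\{\infty\})^N$ for each $r$. Let $U_r$ be the set of species that are infinite in at least one of $m_0,\dots,m_r$. Then $S\subset U_s$.

We claim that, for every $K$, some state reachable from $m$ is at least $K$ on $U_r$ and at least $m_r$ off $U_r$. This is trivial for $r=0$. Assume it for $r$, fix $K$, and then fix a large $k$. Since $n_r^k=m_r$ off $U_r$, some reachable state dominates $n^k_r+K\one_{U_r}$. From it, execute the subword leading from $n^k_r$ to $n^k_{r+1}$. The result dominates $n^k_{r+1}+K\one_{U_r}$, which is at least $K$ on $U_{r+1}$ and equals $m_{r+1}$ elsewhere. The case $r=s$ proves the lemma.
\end{proof}

\begin{rem}\label{rem:adm}
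(i) All sets are admissible if $x_0>0$. The same holds if the zero set of $x_0$ contains no siphon. Here a siphon is a nonempty set $P$ of species such that every reaction with a product in $P$ has a reactant in $P$. Indeed, take a maximal admissible $S\supset\supp x_0$. If $S^c\neq\emptyset$, some reaction has all its reactants in $S$ and a product in $S^c$, and repeating it enlarges $S$.

(ii) A network is \emph{weakly reversible} if each reaction lies on a directed cycle of complexes. Every executed word can then be undone, so Lemma \ref{lem:petri} shows that $\cS(m)$ is closed under unions. The constraint in \eqref{rate} then says simply that $\gamma_i\equiv0$ for each species $i$ whose count is bounded on the states reachable from $m$.

(iii) In general, several faces occur. Consider
\[
Z\to A,\qquad Z\to B,\qquad A+F\to2A,\qquad B+F\to2B,
\]
with $F$ at concentration one and no $A$ or $B$. With no molecule of $Z$, the maximal admissible set is $\{F\}$. With one, the maximal sets are $\{F,A\}$ and $\{F,B\}$. With two, the maximal set is $\{F,A,B\}$. Linear growth of $A$ and $B$ from zero has finite action, so the same $x_0$ has three different rate functions.
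\end{rem}

\section{Large deviation principle for an arbitrary reaction network}\label{sec3}

No assumption is made on the network in this section. We first prove the following theorem, and then characterize when its upper bound extends to unbounded sets with a good rate function.

\begin{thm}\label{thm:local}
Assume \eqref{init}, and let $B\subset\cD_T$ be measurable. Then
\begin{equation}\label{lower}
\liminf_{h\to0}h\log\bP(X^h\in B)\ge-\inf_{B^\circ}I_T^m.
\end{equation}
If $B$ is bounded, then also
\begin{equation}\label{upper}
\limsup_{h\to0}h\log\bP(X^h\in B)\le-\inf_{\overline B}I_T^m.
\end{equation}
\end{thm}

\subsection{The upper bound}
Apart from the constraint on the support, this bound is standard. We prove it in a form that also controls exit probabilities.

\begin{lem}\label{lem:upper}
Let $R>|x_0|$ and $\ell\ge0$, and let $G_h$ be events with $\limsup h\log\bP(G_h)>-\ell$. Then, along a subsequence, there are realizations in $G_h$ for which $\sigma_R\wedge T\to\tau$ and $X^h(\cdot\wedge\sigma_R)\to\gamma$ uniformly on $[0,T]$. The limit $\gamma$ is continuous, is constant on $[\tau,T]$, and satisfies $I^m_\tau(\gamma)\le\ell$.
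\end{lem}

\begin{proof}
Let $\Lambda$ bound all $\Phi_j$ on $[0,R]^N$, and put $Z^h_j(s)=hY_j(s/h)$ for $s\le\Lambda T$. The processes $Z^h$ satisfy the LDP in the uniform norm with good rate function $\sum_j\int_0^{\Lambda T}\KL(\dot z_j|1)\ud s$, finite only on nondecreasing absolutely continuous paths starting at $0$; see \cite{DZ,SW95}. Let $\mathcal K$ be its compact $\ell$-sublevel set. For every $\delta>0$,
\[
\limsup h\log\bP\big(\dist(Z^h,\mathcal K)\ge\delta\big)\le-\ell.
\]
Hence, along a subsequence, we can choose realizations in $G_h$ with $Z^h\to z\in\mathcal K$.

The clocks $\vartheta^h_j(t)=\int_0^{t\wedge\sigma_R}\Phi^h_j(X^h)\ud s$ are nondecreasing and $\Lambda$-Lipschitz. Along a further subsequence, $\vartheta^h\to\vartheta$ uniformly and $\sigma_R\wedge T\to\tau$. By \eqref{sde}, $X^h(\cdot\wedge\sigma_R)$ converges uniformly to $\gamma=x_0+\sum_j\nu_j\,z_j\circ\vartheta_j$. Thus $\dot\vartheta_j=\Phi_j(\gamma)$ on $[0,\tau]$, and $\vartheta$ is constant afterwards. Using the flux $q_j=\dot z_j(\vartheta_j)\dot\vartheta_j$ in \eqref{L}, we get
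\[
A_\tau(\gamma)\le\sum_j\int_0^\tau\KL\big(\dot z_j(\vartheta_j)\,|\,1\big)\dot\vartheta_j\ud t\le\ell.
\]
Finally, each species in $\supp\gamma$ attains counts of order $1/h$ in the chosen realizations. So $\supp\gamma\in\cS(m)$ by Lemma \ref{lem:petri}.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Take $R>|x_0|+\sup_{\gamma\in B}\|\gamma\|$ and $G_h=\{X^h\in B\}$, so that $\sigma_R>T$ on $G_h$. If the left side of \eqref{upper} exceeds $-\ell$, Lemma \ref{lem:upper} gives $\gamma\in\overline B$ with $I^m_T(\gamma)\le\ell$.
\end{proof}

\subsection{The lower bound}
We begin with the usual change of measure, which applies when the reactions that are used have positive intensities.

\begin{lem}\label{lem:tube}
Let $\gamma(t)=\gamma(0)+\sum_j\nu_j\int_0^tq_j\ud s$ be a path in $\cO$, with $q_j\ge0$ and $q_j\log q_j\in L^1$. Suppose that, for each $j$, either $q_j=0$ a.e.\ or $\min_t\Phi_j(\gamma(t))>0$. If $X^h(0)\to\gamma(0)$, then for every $\delta>0$,
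\[
\liminf h\log\bP(\|X^h-\gamma\|<\delta)\ge-\sum_j\int_0^T\KL(q_j|\Phi_j(\gamma))\ud t.
\]
\end{lem}

\begin{proof}
Under a measure $\mathbb Q$, let $N_j$ be independent Poisson processes with intensities $q_j(t)/h$, and put $X=X^h(0)+h\sum_j\nu_jN_j$. We may assume that $\delta$ and $h$ are small. On $G=\{\|X-\gamma\|<\delta\}$, every reaction that fires then has $\Phi_j^h$ bounded below, so $X$ is a possible trajectory of \eqref{sde}. Comparing the densities of the jump times and types gives $\bP(\|X^h-\gamma\|<\delta)\ge\bE_{\mathbb Q}(1_Ge^{-\Xi/h})$, where
\[
\Xi=\sum_j\Big(h\int_0^T\log\frac{q_j(t)}{\Phi^h_j(X(t^-))}\ud N_j(t)+\int_0^T\big(\Phi^h_j(X)-q_j\big)\ud t\Big).
\]
For $f\in L^1(q_j\ud t)$, we have $h\int f\ud N_j\to\int fq_j\ud t$ in $\mathbb Q$-probability. This follows from Chebyshev's inequality for bounded $f$, and by truncation in general. Also $\|X-\gamma\|\to0$ in $\mathbb Q$-probability. Hence $\mathbb Q(G)\to1$ and $\Xi$ converges in probability to the stated integral.
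\end{proof}

For a general path, we first produce finitely many molecules of each species that it uses. We then multiply them by repeating a word that is extracted from the path itself. Finally we follow a slightly contracted copy of the path. The last step uses the monotonicity and homogeneity of $\Phi_j$, as do the approximations in \cite{PR}.

\begin{proof}[Proof of \eqref{lower}]
Let $I^m_T(\gamma)<\infty$ and $\delta>0$. It suffices to show that
\begin{equation}\label{goal}
\liminf h\log\bP(\|X^h-\gamma\|<\delta)\ge-A_T(\gamma).
\end{equation}

Step 1. Take the flux \eqref{flux}, and set
\[
w(t)=\int_0^tq\ud s,\quad \mathcal J=\{j:w_j(T)>0\},\quad S=\supp\gamma,\quad S_0=\{i\in S:x_{0,i}=0\}.
\]
For $j\in\mathcal J$ we have $\Phi_j(\gamma)\not\equiv0$, so all reactants of $j$ lie in $S$. For $i\notin S$, it follows that $0=\gamma_i(T)-\gamma_i(0)=\sum_{j\in\mathcal J}\beta_{ji}w_j(T)$. Hence all products of $j\in\mathcal J$ also lie in $S$.

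The vector $v=\int_0^Tw\ud t\ge0$ is supported on $\mathcal J$, and
\[
\sum_jv_j\nu_{ji}=\int_0^T\gamma_i\ud t>0\qquad(i\in S_0).
\]
Approximate $v$ by a nonnegative rational vector with the same support, and clear denominators. We obtain a word $\omega_1$ of some length $P$, made of reactions in $\mathcal J$, whose net change $\bar\nu$ satisfies $\bar\nu_i\ge1$ on $S_0$ and $\bar\nu_i=0$ off $S$. If $S_0=\emptyset$, take the empty word.

Since $S$ is admissible, there is also a fixed word $\omega_0$ which, for small $h$, is executable from $x^h/h$ and leaves at least $K=(P+1)D+1$ molecules of each species in $S$.

Step 2. Fix a small $\eps>0$. Consider the word $\omega_0$ followed by $\lfloor\eps/h\rfloor$ copies of $\omega_1$. Throughout the $l$-th copy, each species in $S_0$ has count at least $K+l-1-PD=l+D$. The same bound holds on $S\setminus S_0$ for small $\eps$ and $h$, because the counts there are at least $(x_{0,i}-PD\eps-o(1))/h$. So the word is executable. With $k_*=\min\{1,k_1,\dots,k_M\}$, its reactions have $\Phi_j^h\ge k_*(lh)^D$ in the $l$-th copy, and $\Phi_j^h\ge k_*h^D$ in $\omega_0$.

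All states visited are within $O(\eps)+o(1)$ of $x_0$, so $\sum_j\Phi^h_j\le\Lambda$ on them, with $\Lambda$ independent of $\eps$ and $h$. For small $h$ the word has length $n\le(P+1)\eps/h$. The probability $p_h$ that exactly this word is executed during $[0,\eps]$ satisfies
\[
p_h\ge e^{-\Lambda\eps/h}\,\frac{(\eps/h)^n}{n!}\,k_*^n\,h^{D|\omega_0|}\prod_{l=1}^{\lfloor\eps/h\rfloor}(lh)^{PD}.
\]
Since $(\eps/h)^n/n!\ge(P+1)^{-n}$, we obtain
\begin{equation}\label{escape}
\liminf h\log p_h\ge-C\eps+PD\int_0^\eps\log s\ud s,
\end{equation}
with $C$ independent of $\eps$. The right side tends to $0$ with $\eps$. On this event, $X^h(\eps)$ is deterministic and converges to $x_0+\eps\bar\nu$.

Step 3. Put $\theta=\sqrt\eps$ and
\[
\gamma^\eps=(1-\theta)\gamma+\theta x_0+\eps\bar\nu.
\]
This path starts at $x_0+\eps\bar\nu$ and has flux $(1-\theta)q$. For small $\eps$, the vector $\theta x_0+\eps\bar\nu$ is positive on $S$ and zero off $S$. Hence $\min_t\Phi_j(\gamma^\eps)>0$ for $j\in\mathcal J$, and $\Phi_j(\gamma^\eps)\ge(1-\theta)^D\Phi_j(\gamma)$ for all $j$. The latter gives
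\[
\KL\big((1-\theta)q_j|\Phi_j(\gamma^\eps)\big)\le(1-\theta)\KL(q_j|\Phi_j(\gamma))+D|\log(1-\theta)|q_j+\Phi_j(\gamma^\eps)-(1-\theta)\Phi_j(\gamma).
\]
So the cost of $\gamma^\eps$ in Lemma \ref{lem:tube} is at most $A_T(\gamma)+o(1)$ as $\eps\to0$.

Suppose the event of Step 2 occurs, and $X^h(\eps+\cdot)$ stays within $\delta/2$ of $\gamma^\eps$ on $[0,T-\eps]$. For small $\eps$ and $h$, uniform continuity of $\gamma$ then gives $\|X^h-\gamma\|<\delta$. The Markov property at time $\eps$, \eqref{escape} and Lemma \ref{lem:tube} yield \eqref{goal} as $\eps\to0$.
\end{proof}

\subsection{A necessary and sufficient condition}

\begin{thm}\label{thm:iff}
Assume \eqref{init}, and fix $T>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item The sublevel sets of $I_T^m$ are bounded.
\item $\lim_{R\to\infty}\limsup_{h\to0}h\log\bP(\sigma_R\le T)=-\infty$.
\item $h\log\bP(\zeta\le T)\to-\infty$, and $X^h$ satisfies the LDP in $\cD_T$ with some good rate function.
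\end{enumerate}
In this case the LDP holds with the good rate function $I^m_T$.
\end{thm}

\begin{proof}
Assume (i), and fix $\ell$. Choose $R>|x_0|$ so that $\|\gamma\|<R$ whenever $I_T^m(\gamma)\le\ell+T\sum_j\Phi_j(x_0)$. If $\limsup h\log\bP(\sigma_R\le T)>-\ell$, Lemma \ref{lem:upper} gives a path with $I^m_\tau(\gamma)\le\ell$ and $|\gamma(\tau)|\ge R$. Wait at $x_0$ for time $T-\tau$, and then follow $\gamma$. Since $L(0,x_0)\le\sum_j\Phi_j(x_0)$, the resulting path contradicts the choice of $R$. This proves (ii).

Assume (ii). Applying \eqref{lower} to $\{\|\gamma\|>R\}$ gives (i), so $I^m_T$ is good. Splitting any measurable $B$ according to whether $\|\gamma\|\le R$ extends \eqref{upper} to $B$. Since $\zeta\ge\sigma_R$, (iii) holds with rate function $I_T^m$.

Finally, (iii) implies (ii), because the infimum of a good rate function over the closed set $\{\|\gamma\|\ge R\}$ tends to infinity with $R$.
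\end{proof}

\section{Barriers at the far field and the LDP for weakly reversible networks}\label{sec4}

In this section we verify the criterion of Theorem \ref{thm:iff}. We do not look for a single Lyapunov function. One barrier for each large cube is enough.

\subsection{The barrier condition}

\begin{defn}\label{def:B}
A network satisfies \emph{condition} (B) if there are $C_0\ge0$ and, for all large $R$, functions $V_R\in C^1(\bR^N)$, nonnegative on $[0,R]^N$, such that
\begin{enumerate}[(i)]
\item $H(\nabla V_R(x),x)\le C_0$ on $[0,R]^N$;
\item $\limsup_{R\to\infty}V_R(x)<\infty$ for each $x\in\cO$;
\item $\min\{V_R(x):x\in\cO,\ |x|=R\}\to\infty$.
\end{enumerate}
\end{defn}

If a path starting at $x_0$ first reaches $|x|=R>|x_0|$ at time $\tau\le T$, then taking $p=\nabla V_R(\gamma)$ in \eqref{L} gives
\begin{equation}\label{cost}
A_\tau(\gamma)\ge V_R(\gamma(\tau))-V_R(x_0)-C_0T.
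\end{equation}
Thus (B) implies Theorem \ref{thm:iff}(i) for all $T$ and all initial data.

For example, suppose there is a positive vector $\varrho$ with $\varrho\cdot\nu_j\le0$ whenever $|\alpha_j|_1\ge2$. Then (B) holds with $V_R(x)=\log(1+\varrho\cdot x)$ on $\cO$. Indeed, each reaction of order at most one contributes a bounded term to $H(\nabla V_R,x)$, and the other terms are nonpositive. This covers all mass-conserving networks, and in particular those of \cite{GL}.

\begin{defn}
A network is \emph{endotactic at infinity} if, for every $r\in\bR^N$ with a positive entry and every $j$ with $r\cdot\nu_j>0$, there is a reaction $j'$ such that
\begin{equation}\label{endo}
r\cdot\nu_{j'}<0,\qquad r\cdot\alpha_{j'}>r\cdot\alpha_j.
\end{equation}
\end{defn}

Imposing this for all $r$ gives the endotactic networks of \textsc{Craciun}, \textsc{Nazarov} and \textsc{Pantea} \cite{CNP}. They include the strongly endotactic networks and the weakly reversible ones. To see the latter, follow a directed path of complexes from $\beta_j$ back to $\alpha_j$. Take for $j'$ the reaction leaving the last complex on this path at which the scalar product with $r$ is maximal.

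\subsection{Construction of barriers for endotactic networks}
The next lemma is due to \textsc{OpenAI} \cite[Section 2]{O}, up to a change of signs. A proof is included in Appendix \ref{app}. A \emph{label} is a pair $(r,c)$ consisting of a slope $r\in\bR^d$ and a real function $c(R)$, its offset. In a finite family, a label is \emph{active} at $x$ if it maximizes $r\cdot x+c(R)$. We write $R^\xi=(R^{\xi_1},\dots,R^{\xi_d})$.

\begin{lem}\label{lem:affine}
Let $a<b$, and let $E:[a,b]^d\to(0,\infty)$ be any function. There is a finite nonempty family of labels with slopes in $[a,b]^d$ such that, for all large $R$ and all $\xi\in[a,b]^d$, every label $(r,c)$ active at $R^\xi$ satisfies $|r-\xi|<E(r)$.
\end{lem}

\begin{thm}\label{thm:barrier}
Let the network be endotactic at infinity. There is $c>0$ such that, for all large $R$, some smooth $V_R\ge0$ satisfies, for $x\in[0,R]^N$,
\[
H(\nabla V_R(x),x)\le1,\qquad V_R(x)=0\ \text{ if }|x|\le R^{1/3},\qquad V_R(x)\ge cR\log R\ \text{ if }|x|=R.
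\]
In particular {\rm(B)} holds. Moreover, under \eqref{init}, for all large $R$ and all $T>0$,
\begin{equation}\label{exit}
\limsup_{h\to0}h\log\bP(\sigma_R\le T)\le T-cR\log R.
\end{equation}
\end{thm}

\begin{proof}
Step 1. We choose the slopes. Put $\kappa=D+1$ and $\eta=R^{-\kappa}$. For each $r$ with a positive entry and each $j$ with $r\cdot\nu_j>0$, fix $j'$ as in \eqref{endo}. Choose $0<E(r)\le1/(4N)$ so small that, for all these $j$,
\[
|\xi-r|<E(r)\quad\Longrightarrow\quad\xi\cdot(\alpha_{j'}-\alpha_j)\ge E(r).
\]
For $r\le0$ put $E(r)=1/(4N)$. Apply Lemma \ref{lem:affine} on $[-\kappa,2]^N$, and let $F$ be the maximum of the resulting affine functions. Their slopes form a finite set independent of $R$. Let $E_0>0$ be the minimum of $E$ on this set. Choose $c>0$ with $2c|r\cdot\nu_j|\le E_0/2$ for all these slopes and all $j$. Put $\lambda=2c\log R$, so that $e^{\lambda r\cdot\nu_j}\le R^{E_0/2}$.

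Let $r$ be active at $x\in[\eta,R^2]^N$, and suppose $r$ has a positive entry. If $r\cdot\nu_j>0$, then for large $R$,
\[
\Phi_j(x)e^{\lambda r\cdot\nu_j}\le\frac{k_j}{k_{j'}}R^{-E_0/2}\Phi_{j'}(x)\le\frac1M\Phi_{j'}(x)\big(1-e^{\lambda r\cdot\nu_{j'}}\big).
\]
Summing over these $j$ gives
\begin{equation}\label{Hneg}
H(\lambda r,x)\le0.
\end{equation}

Step 2. We discard the remaining slopes. Define the convex piecewise affine function
\[
G(x)=\max\{F(x)-F(\eta\one)-\sqrt R,\ 0\}.
\]
All slopes satisfy $|r|\le\kappa$. So if $x=R^\xi\in[\eta,R^2]^N$ and $G(x)>0$, then $|x|>\sqrt R/(\kappa N)>2R^{1/3}$. Thus $\max_i\xi_i>1/3$, and every active slope has a positive entry. Since $H(0,x)=0$, \eqref{Hneg} gives $H(\lambda\nabla G(x),x)\le0$ for a.e.\ $x\in[\eta,R^2]^N$.

Step 3. We extend the barrier to the boundary by a shift. Take a smooth probability density $\chi$ supported in $[1,2]^N$, and put
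\[
V_R(x)=\lambda\int G(x+\eta z)\chi(z)\ud z.
\]
By Step 2, $V_R(x)=0$ for $x\in\cO$ with $|x|\le R^{1/3}$. For $x\in[0,R]^N$ and $z\in[1,2]^N$, we have $x+\eta z\in[\eta,R^2]^N$ and $|\Phi_j(x+\eta z)-\Phi_j(x)|\le CR^{D-1}\eta=CR^{-2}$. By convexity of $H$ in $p$ and Step 2,
\[
H(\nabla V_R(x),x)\le\int H\big(\lambda\nabla G(x+\eta z),x\big)\chi(z)\ud z\le CR^{-2+E_0/2}\le1.
\]

Step 4. We estimate the height. Let $y\ge\eta\one$ with $R\le|y|\le R+2\eta$. At each point $x$ of the segment from $\eta\one$ to $y$, the active slopes satisfy $r_i\ge\log x_i/\log R-1/(4N)$. Integrating along this segment, we find for large $R$
\[
F(y)-F(\eta\one)\ge\sum_i\int_\eta^{y_i}\Big(\frac{\log s}{\log R}-\frac1{4N}\Big)\ud s\ge R-\frac{R+N}{\log R}-\frac{R+2\eta}4\ge\frac R2+\sqrt R.
\]
Therefore $V_R(x)\ge\lambda R/2=cR\log R$ when $|x|=R$. Finally, \eqref{exit} follows from \eqref{cost} and Lemma \ref{lem:upper}.
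\end{proof}

The order $R\log R$ cannot be improved. For $\emptyset\rightleftharpoons A$, the linear path from $x_0$ to $2R$ in a fixed time has action $O(R\log R)$.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let the network be weakly reversible or endotactic, with arbitrary positive rate constants. More generally, let it satisfy {\rm(B)}. Then the following hold for all initial data \eqref{init}.
\begin{enumerate}[(i)]
\item For every $T>0$, $h\log\bP(\zeta\le T)\to-\infty$, and $X^h$ satisfies the LDP in $\cD_T$ with the good rate function $I_T^m$. If $x_0>0$, this is the action $A_T$ on paths starting at $x_0$.
\item For every $t$, $X^h(t)$ satisfies the LDP in $\cO$ with the good rate function
\[
I^m(y;x_0,t)=\inf\{I^m_t(\gamma):\gamma(t)=y\}.
\]
\item The solution $x^*$ of RRE \eqref{rre} from $x_0$ is global. For all $T,\eps>0$ there is $c>0$ such that $\bP(\|X^h-x^*\|<\eps)\ge1-e^{-c/h}$ for small $h$.
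\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:barrier}, \eqref{cost} and Theorem \ref{thm:iff} give (i), and the contraction principle gives (ii). A good rate function has a zero. Every zero of $I_T^m$ solves \eqref{rre}, whose solution is unique. Hence $x^*$ exists on $[0,T]$, and $I^m_T$ has a positive infimum on the closed set $\{\|\gamma-x^*\|\ge\eps\}$. This gives (iii).
\end{proof}

\section{Thermodynamic limit of the backward equation and uniqueness for the HJE}\label{sec5}

In this section we identify the limit of $u_h$ and the boundary condition that selects it. We use the state constraint condition of \textsc{Soner} \cite{So}.

\begin{defn}
Let $u$ be bounded and continuous on $\cO\times[0,\infty)$. It is a \emph{subsolution} to \eqref{hje} if $\pt_t\varphi\le H(\nabla\varphi,x)$ at every local maximum $(x,t)$ of $u-\varphi$ relative to $\cO\times(0,\infty)$, for all $\varphi\in C^1(\bR^{N+1})$. It is a \emph{supersolution} if the reverse inequality holds at every local minimum in $(0,\infty)^N\times(0,\infty)$. It is a \emph{state-constrained viscosity solution} if it is both.
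\end{defn}

\subsection{Comparison principle}
The proof combines Soner's inward shift with a one-sided estimate that is uniform in $p$. For $0\le x\le y$, monotonicity of $\Phi_j$ gives
\begin{equation}\label{mono}
H(p,x)-H(p,y)=\sum_j\big(\Phi_j(y)-\Phi_j(x)\big)\big(1-e^{\nu_j\cdot p}\big)\le\sum_j\big(\Phi_j(y)-\Phi_j(x)\big).
\end{equation}

\begin{prop}\label{prop:comp}
Assume {\rm(B)}. If $u$ is a subsolution, $v$ is a supersolution, and $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$.
\end{prop}

\begin{proof}
Step 1. Let $K$ bound $|u|$ and $|v|$. Fix $T>0$ and $\eps\in(0,1)$. Take any $R$ so large that $\eps V_R\ge2K+1$ on $|x|=R$. On $[0,R]^N\times[0,T)$ define
\[
\tilde v=(1-\eps)v+\eps\Big(V_R(x)+C_0t+K+\frac1{T-t}\Big).
\]
By convexity of $H$ in $p$, we have $\pt_t\tilde v\ge H(\nabla\tilde v,x)+\eps/T^2$ in the viscosity sense in $(0,R)^N\times(0,T)$. Moreover, $u-\tilde v\le-\eps/T$ at $t=0$, and $u-\tilde v\le-1$ on $|x|=R$.

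Step 2. Suppose $u>\tilde v$ somewhere. By uniform continuity, for small $\delta>0$ the function $u(x,t)-\tilde v(x+\delta\one,t)$ has a positive maximum on $[0,R-2\delta]^N\times[0,T)$. All its maximizers have $t>0$ and $|x|<R-2\delta$. Let $(x_n,t_n,y_n,s_n)$ maximize
\[
u(x,t)-\tilde v(y,s)-n\sum_i(x_i+\delta-y_i)^2-n(t-s)^2
\]
over $[0,R-2\delta]^N\times[0,T]\times[0,R]^N\times[0,T)$. Along a subsequence, these points converge to $(\bar x,\bar t,\bar x+\delta\one,\bar t)$, where $(\bar x,\bar t)$ is one of the maximizers above. So for large $n$ we have $|x_n|<R-2\delta$, $y_n\in(0,R)^N$, $t_n,s_n\in(0,T)$ and $x_n\le y_n\le x_n+2\delta\one$.

Both viscosity inequalities apply, with the same time derivative $2n(t_n-s_n)$ and the same gradient $p_n=2n(x_n+\delta\one-y_n)$. By \eqref{mono},
\[
\eps/T^2\le H(p_n,x_n)-H(p_n,y_n)\le C_R\,\delta.
\]
This is false for small $\delta$, so $u\le\tilde v$. Now let $R\to\infty$, using Definition \ref{def:B}(ii), and then $\eps\to0$.
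\end{proof}

\subsection{Convergence of Varadhan's nonlinear semigroup}

\begin{thm}\label{thm:hje}
Let the network be as in Theorem \ref{thm:main}, and let $u_0\in C_b(\cO)$. Define the Lax--Oleinik semigroup
\[
u(x,t)=\sup\{u_0(\gamma(t))-A_t(\gamma):\ \gamma\in\cD_t,\ \gamma(0)=x\}.
\]
\begin{enumerate}[(i)]
\item If \eqref{init} holds and $t_h\to t$, then
\[
u_h(x^h,t_h)\to u^m(x_0,t):=\sup_y\big(u_0(y)-I^m(y;x_0,t)\big).
\]
In particular, $u_h\to u$ locally uniformly in $(0,\infty)^N\times[0,\infty)$.
\item The function $u$ is bounded and continuous on $\cO\times[0,\infty)$, and it is the unique state-constrained viscosity solution to \eqref{hje} with initial data $u_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1. Take $T>t$ and $\eps>0$. The sublevel sets of $I_T^m$ are equicontinuous. So the infimum of $I_T^m$ over the closed set $\{\sup_{|s-t|<\delta}|\gamma(s)-\gamma(t)|\ge\eps\}$ tends to infinity as $\delta\to0$. Hence $X^h(t_h)$ and $X^h(t)$ are exponentially equivalent. Theorem \ref{thm:main}(ii) and Varadhan's lemma \cite{DZ} give the limit in (i). We always have $u^m\le u$, with equality if all entries of $m$ are infinite. This gives the locally uniform convergence.

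Step 2. Clearly $|u|\le\sup|u_0|$, since the same holds for $u_h$. Let $(x_k,t_k)\to(x,t)$ in $\cO\times[0,\infty)$. By Step 1, we can choose $h_k\to0$ and $y_k\in\Omega_{h_k}$ with
\[
|y_k-x_k|\le1/k,\qquad y_k/h_k\ge k\one,\qquad|u_{h_k}(y_k,t_k)-u(x_k,t_k)|\le1/k.
\]
By Step 1 again, $u_{h_k}(y_k,t_k)\to u(x,t)$. Thus $u$ is continuous.

Step 3. The backward equation, which remains valid with our convention after explosion, reads
\begin{equation}\label{scheme}
\pt_tu_h(x,t)=\sum_{j:\,x/h\ge\alpha_j}\Phi^h_j(x)\Big(e^{(u_h(x+h\nu_j,t)-u_h(x,t))/h}-1\Big),\qquad x\in\Omega_h.
\end{equation}
We pass to the limit in this monotone scheme as in \cite{BS,GL}. Let $u-\varphi$ have a local maximum at $(x,t)\in\cO\times(0,\infty)$, which we may take to be strict. Let $(x_h,t_h)$ maximize $u_h-\varphi$ over the points of $\Omega_h\times(0,\infty)$ in a small closed neighborhood of $(x,t)$. By Step 1, $\limsup u_h\le u$ along every convergent sequence, and $u_h\to u(x,t)$ along some sequence tending to $(x,t)$. Hence $(x_h,t_h)\to(x,t)$. By \eqref{scheme},
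\[
\pt_t\varphi(x_h,t_h)\le\sum_j\Phi_j^h(x_h)\Big(e^{(\varphi(x_h+h\nu_j,t_h)-\varphi(x_h,t_h))/h}-1\Big),
\]
and the subsolution inequality follows as $h\to0$. The supersolution inequality follows in the same way from the locally uniform convergence in the interior. Uniqueness is Proposition \ref{prop:comp}.
\end{proof}

\begin{rem}
The dependence on $m$ is present even under the assumptions of \cite{GL}. Take $2A+B\rightleftharpoons A+2B$ and $x_0=(1,0)$. Without $B$ the process is frozen, and $u^m(x_0,t)=u_0(x_0)$. With one molecule of $B$, all sets are admissible, so $u^m=u$. The linear path to $(1/2,1/2)$ has finite action, so $u(x_0,t)>u_0(x_0)$ for suitable $u_0$. Thus a limit of $u_h$ that is independent of the approximating grid points can be asserted, in general, only in the open orthant.
\end{rem}

\section{Failure of the single time LDP without a far field condition}\label{sec6}

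Theorem \ref{thm:local} holds for all networks. It does not give an upper bound for $X^h(t)$ on compact sets, because the process may make an excursion whose height diverges as $h\to0$. In this section we show that such a bound is false in general. Consider the network
\begin{equation}\label{net}
2A+B\xrightarrow{\,1\,}3A+B,\qquad 2A\xrightarrow{\,\mu\,}A,\qquad 2A+B+C\xrightarrow{\,1\,}2A+C,\qquad 4A+2C\xrightarrow{400}4A,
\end{equation}
with $\mu=10^{-3}$. Take $h=1/(4n)$ and $X^h(0)=x_0=(4,2,1/4)$, so that there are $n$ molecules of $C$. The species $B$ drives $A$ towards infinity, and $C$ disappears in pairs before it can remove much of $B$. When $n$ is odd, one molecule of $C$ survives and eventually removes all of $B$.

\begin{thm}\label{thm:counter}
For large even $n$, $\bP(\zeta>4)\le e^{-1/(4h)}$. For large odd $n$, the process does not explode, and $\bP(X^h(6)\in[0,10^4]^3)\ge3/4$. Consequently, $X^h(6)$ satisfies no weak LDP, and $u_h(x_0,6)$ fails to converge for some continuous, compactly supported $u_0$.
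\end{thm}

\begin{proof}
Write $X^h=(a,b,c)$, $g=a(a-h)$ and $\tau(t)=\int_0^tg\ud s$. The four intensities $\Phi_j^h$ are $g$ times
\[
b,\qquad\mu,\qquad bc,\qquad400(a-2h)(a-3h)c(c-h).
\]
Both $b$ and $c$ are nonincreasing, and $a\ge h$. Let $c_*=0$ for even $n$ and $c_*=h$ for odd $n$. Then $c-c_*\in2h\bN$, so $c(c-h)\ge(c-c_*)^2/2$.

Step 1. Let $V=1/a-b+c$, and let $\rho$ be the exit time from $\{a\ge1,\ b\ge1\}$. In this region, for small $h$, the four reactions give
\begin{align*}
\sum_j\Phi_j^h(x)\Big(e^{(V(x+h\nu_j)-V(x))/h}-1\Big)&\le g\Big(-\frac1{3a^2}+\frac{2\mu}{a^2}+4c-100a^2(c-c_*)^2\Big)\\
&\le g\Big(4c_*-\frac{1}{a^2}\Big(\frac13-2\mu-\frac1{25}\Big)\Big)\le4c_*g-\frac14.
\end{align*}
Hence $\exp\{(V(X^h(t))+t/4-4c_*\tau(t))/h\}$, stopped at $\rho\wedge\sigma_R$, is a supermartingale for every $R$. Since $V(x_0)=-3/2$, the maximal inequality shows that, with probability at least $1-e^{-1/(4h)}$,
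\[
V(X^h(t))+t/4<-5/4+4c_*\tau(t)\qquad\text{for all }t\le\rho\text{ with }t<\zeta.
\]
We always have $V>-2$, and $V>-1$ at the exit time. So on this event,
\begin{equation}\label{good}
t<\zeta\ \text{ and }\ 4c_*\tau(t)\le1/4\quad\Longrightarrow\quad t<\rho\ \text{ and }\ t<4.
\end{equation}
For even $n$, this says that $\zeta\le4$.

Step 2. Let $n$ be odd, so that $c\ge h$. We may realize the third reaction by giving each molecule of $B$ an independent unit exponential threshold, and removing it when $\int c\ud\tau$ reaches the threshold. A surviving molecule has threshold larger than $h\tau$. Thus $B$ is present only during a finite interval of the clock $\tau$, in which the first reaction has rate at most $2/h$. So the first reaction fires finitely often, and hence so do the others. There is no explosion.

Put $\tau_1=1/(16h)$ and $\tau_2=\tau_1/(4\mu)$. The following statements hold with probability tending to one. By \eqref{good}, the clock reaches $\tau_1$ before time $4$, and $b\ge1$ until then. By the law of large numbers, the first reaction has by then added at least $3\tau_1/4$ to $a$. The second reaction removes at most $2\mu\tau_2=\tau_1/2$ before the clock reaches $\tau_2$. So $a\ge\tau_1/4$ while $\tau\in[\tau_1,\tau_2]$, and this stage takes time $O(\tau_2/\tau_1^2)=O(h)$. At its end,
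\[
b\le3e^{-h\tau_2}=3e^{-1/(64\mu)}\le\mu/2.
\]
Therefore $\bP(b(5)\le\mu/2)\to1$.

Step 3. Condition on a state at time $5$ with $b\le\mu/2$. From then on, the drift of $a$ is $g(b-\mu)\le-\frac\mu2(a-h)^2$. By localization, Fatou's lemma and Jensen's inequality, $y(t)=\bE(a(t)-h)$ satisfies
\[
y(t)+\frac\mu2\int_s^ty(t')^2\ud t'\le y(s)\qquad(5\le s\le t).
\]
Hence $y(6)\le2/\mu=2000$. Markov's inequality and Step 2 give the assertion for odd $n$.

Step 4. In a weak LDP for $X^h(6)$, the lower bound along even $n$ would force the rate function to be at least $1/4$ everywhere on $\cO$. The upper bound along odd $n$ would force its infimum on $[0,10^4]^3$ to be zero. This is a contradiction. Finally, let $0\le u_0\le1/4$ be continuous and compactly supported, and equal to $1/4$ on this cube. Then $u_h(x_0,6)$ tends to $0$ along even $n$ and to $1/4$ along odd $n$.
\end{proof}

\begin{rem}
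By \eqref{lower} along even $n$, every path in $\cD_6$ starting at $x_0$ has action at least $1/4$. So along odd $n$, where the process never explodes, the least action is not the rate function of $X^h(6)$.
\end{rem}

\appendix

\section{Proof of the affine approximation lemma}\label{app}

We prove Lemma \ref{lem:affine}. As in \cite{O}, we use induction on the dimension and glue families along the extreme exponent. We organize the induction face by face.

Call a finite family \emph{accurate at} $\xi_0$ if, for all large $R$ and all $\xi$ in a fixed neighborhood of $\xi_0$ in $\bR^d$, every label active at $R^\xi$ has $|r-\xi|<E(r)$. Accuracy at each point of a compact set is uniform on a neighborhood of that set. For $t\ge a$, put $Q_t=[a,t]^d$ and $\Sigma_t=\{\xi\in Q_t:\max_i\xi_i=t\}$.

A \emph{$t$-family} is a finite family whose slopes lie in $Q_t$ and include $t\one$, and whose offsets are $O(R^{t-\delta})$ for some $\delta>0$. Comparison with a label of slope $t\one$ gives two facts:
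\begin{enumerate}[(F1)]
\item the maximum of its affine functions is $t|x|_1+O(R^{t-\delta})$, uniformly in $x\ge0$;
\item if $\xi_i>t-\delta/2$ and $R$ is large, every label active at $R^\xi$ has $r_i=t$.
\end{enumerate}
We prove the following statements for all $t\ge a$ and all $E:Q_t\to(0,\infty)$. For $t=b$ they give the lemma.
\begin{itemize}
\item[$(\mathrm S_d)$] There is a $t$-family with slopes in $\Sigma_t$ that is accurate on $\Sigma_t$.
\item[$(\mathrm X_d)$] Every such family can be enlarged, by labels with slopes in $[a,t)^d$, to a $t$-family that is accurate on $Q_t$.
\end{itemize}

Step 1. We show that $(\mathrm X_1),\dots,(\mathrm X_{d-1})$ imply $(\mathrm S_d)$. For $J\subsetneq\{1,\dots,d\}$, let $Q^J=\{\xi\in Q_t:\xi_i=t\text{ for }i\notin J\}$. By induction on $|J|$, we construct families $\mathcal F_J$ whose slopes satisfy $\{i:r_i<t\}=J$, such that $\bigcup_{J'\subseteq J}\mathcal F_{J'}$ is a $t$-family accurate on $Q^J$. Start with $\mathcal F_\emptyset=\{(t\one,0)\}$.

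For nonempty $J\subseteq\{1,\dots,d\}$, the family $\bigcup_{J'\subsetneq J}\mathcal F_{J'}$ is accurate on $\bigcup_{J'\subsetneq J}Q^{J'}$. Indeed, by (F2), only labels in $\bigcup_{J''\subseteq J'}\mathcal F_{J''}$ can be active near $Q^{J'}$. If $|J|=d$, this is $(\mathrm S_d)$.

If $|J|<d$, all slopes of this family equal $t$ off $J$, so activity depends only on the coordinates in $J$. Delete the other coordinates, and apply $(\mathrm X_{|J|})$ with the restriction of $E$ to $Q^J$. Restoring the entries $t$ in the added labels defines $\mathcal F_J$. Accuracy in the restored coordinates holds on a small neighborhood, because only finitely many positive values $E(r)$ occur.

Step 2. We show that $(\mathrm S_d)$ implies $(\mathrm X_d)$. Denote the top level by $b$ and the given family by $\mathcal F^b$. We may assume $b>a$. For $a\le t<b$, take $\mathcal F^t$ from $(\mathrm S_d)$. For each $t\in[a,b]$, choose $\delta(t)>0$ so that the offsets in $\mathcal F^t$ are $O(R^{t-\delta(t)})$, and so that its active labels satisfy $|r-\xi|<E(r)$ whenever $R$ is large and
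\begin{equation}\label{near}
\min_i\xi_i\ge a-\delta(t),\qquad|\max_i\xi_i-t|\le\delta(t).
\end{equation}
This is possible because such $\xi$ lie within $\delta(t)$ of $\Sigma_t$.

Shrink $\delta(t)$ so that the interval $(t-\delta(t),t+\delta(t))$ contains $a$ only if $t=a$, and contains $b$ only if $t=b$. A minimal finite subcover of $[a,b]$ by these intervals has centers $a=t_0<\dots<t_n=b$, and consecutive intervals overlap. Choose $s_k\in(t_{k-1},t_k)$ in the overlap. Add $\sum_{l>k}(t_l-t_{l-1})R^{s_l}$ to each offset in $\mathcal F^{t_k}$, and take the union over $k$. The result is a $b$-family that contains $\mathcal F^b$ unchanged, and its other slopes lie in $[a,b)^d$.

Let $G_k$ be the maximum over the $k$-th group. By (F1), uniformly in $x\ge0$,
\[
G_k(x)-G_{k-1}(x)=(t_k-t_{k-1})\big(|x|_1-R^{s_k}\big)+o(R^{s_k}).
\]
Suppose a label of the $k$-th group is active at $x=R^\xi$, where $R$ is large and $\xi$ is within $\min_l\delta(t_l)$ of $Q_b$. Then $|x|_1\ge R^{s_k}/2$ if $k>0$, and $|x|_1\le2R^{s_{k+1}}$ if $k<n$. Since $R^{\max_i\xi_i}\le|x|_1\le dR^{\max_i\xi_i}$, condition \eqref{near} holds with $t=t_k$. The label is also active within $\mathcal F^{t_k}$, so $|r-\xi|<E(r)$. \qed

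\end{document}
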